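\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{\bf Problem}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\E{{\widetilde E}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On equivalence relations which determine Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Zheng asked for an orbit equivalence relation, attached to each Polish group, from which Borel reducibility can read off the structure of the group. We give one that works for all Polish groups. Call two $G$-valued functions on countably infinite sets of reals $\E(G)$-equivalent if they have the same domain and their pointwise quotient converges in $G$. This is a Borel orbit equivalence relation, and on each fixed domain it is the relation $E(G)=G^\omega/c(G)$ of Ding and Zheng.

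Let $G,H$ be arbitrary Polish groups. (1) $\E(G)\le_B\E(H)$ iff $G$ is topologically isomorphic to a closed subgroup of $H$; (2) this holds iff some Borel reduction of $E(G)$ to $E(H)$ respects permutations of the coordinates; (3) $\E(G)$ and $\E(H)$ are generically isomorphic iff $G$ and $H$ are topologically isomorphic.

These results come from a superrigidity theorem for Baire category: every Baire measurable homomorphism from $\E(G)$ to $\E(H)$ factors, on a comeager set, through the map induced by a continuous group homomorphism $G\to H$.
\end{abstract}
\maketitle

\section{Introduction}

A basic question in the theory of Borel reducibility is how much of a group survives in the equivalence relations built from it. Certain properties are known to survive. For example, Solecki~\cite{solecki} showed that the compact Polish groups are exactly those with only smooth orbit equivalence relations.

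Recovering the group itself is harder. For countable groups the main tool is measure-theoretic superrigidity, which was brought into the subject by Adams and Kechris~\cite{AK}. Using Popa's superrigidity theorem, Thomas~\cite[Corollary 3.8]{thomas} found a class of countable groups $\Gamma$ such that the free part of the shift of $\Gamma$ reduces to that of a countable group $\Lambda$ exactly when $\Gamma$ embeds in $\Lambda$. On the side of Baire category, Shani~\cite{shani2} characterized generic ergodicity between the $\Gamma$-jumps and $\Lambda$-jumps of Clemens and Coskey~\cite{CC}, for countable $\Gamma$ and $\Lambda$, in terms of homomorphisms with finite kernel from $\Gamma$ to subquotients of $\Lambda$.

For general Polish groups, Ding and Zheng raised the following problem (see~\cite[Problem 1]{DZ} and the paragraph after it).

\begin{problem}\label{problem}
Attach to every Polish group a concrete orbit equivalence relation through which the structure and the properties of the group can be characterized.
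\end{problem}

Their candidate is the relation $E(G)$ on $G^\omega$ which identifies $x$ and $y$ when the sequence $x(n)y(n)^{-1}$ converges. It detects whether $G$ is discrete, non-archimedean, CLI or TSI~\cite{DZ,DZtsi}, and it satisfies rigid theorems for several classes of connected groups~\cite{DZ,DZlca,DZtsi}. The most general of these is the following.

\begin{thm}[{\cite[Theorem 1.4]{DZtsi}}]
Suppose that $G$ is a TSI Polish group, that $H$ is a closed subgroup of a countable product of TSI strongly NSS Polish groups, and that $E(G)\le_BE(H)$. Then the identity component of $G$ has a continuous homomorphism to $H$ with non-archimedean kernel.
\end{thm}

Restrictions of this kind cannot be avoided for $E(G)$. All nontrivial countable discrete groups give the same degree $E_0$~\cite[Theorem 1.1]{DZ}. Moreover, every $E(G)$ reduces to $E(H)$ for some torsion-free totally disconnected $H$ (Proposition~\ref{nogo} below).

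We show that all these restrictions disappear if we keep the formula defining $E(G)$ and let the index set vary. A \emph{$G$-labelled set} is a function $p$ from a countably infinite set $\dom(p)\subseteq2^\omega$ to $G$. We write $p[a]$ for the label of $a$. Labelled sets are coded by their enumerations, which form a Polish space $X(G)$. Define
$$p\,\E(G)\,q\iff\dom(p)=\dom(q)\mbox{ and }\lim_{a\in\dom(p)}q[a]p[a]^{-1}\mbox{ exists in }G.$$
The limit is taken along the cofinite filter, and we denote it by $\lambda(q,p)$. The relation $\E(G)$ is ${\mathbf\Pi}^0_4$, and it is induced by a free continuous action of a Polish group.

Our main result solves Problem~\ref{problem}, with no hypothesis on either group.

\begin{theorem}[Rigid Theorem]\label{rigid}
For all Polish groups $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item $G$ is topologically isomorphic to a closed subgroup of $H$;
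\item $\E(G)\le_B\E(H)$;
\item the restriction of $\E(G)$ to some comeager set has a Baire measurable reduction to $\E(H)$;
\item there is a Borel reduction $\vartheta$ of $E(G)$ to $E(H)$ such that $\vartheta(x\circ\sigma)$ and $\vartheta(x)\circ\sigma$ are $E(H)$-equivalent for all $x\in G^\omega$ and $\sigma\in S_\infty$.
\end{enumerate}
\end{theorem}

Thus every property of Polish groups which passes to closed subgroups is detected by the Borel complexity of $\E(G)$. No construction that is monotone under closed subgroups, as $E(G)$ and $\E(G)$ are, can detect more. Clause (4) shows that the information lost by $E(G)$ is kept by the action of $S_\infty$ on its classes.

To separate groups which embed in each other, one needs a finer comparison. Call two equivalence relations on Polish spaces \emph{generically isomorphic} if some homeomorphism between comeager sets carries one onto the other. By Sullivan, Weiss and Wright~\cite{SWW}, all continuous actions of countable groups on perfect Polish spaces with a dense orbit give generically isomorphic relations. Our relations behave in the opposite way.

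\begin{theorem}\label{iso}
Two Polish groups $G$ and $H$ are topologically isomorphic iff $\E(G)$ and $\E(H)$ are generically isomorphic.
\end{theorem}

Both theorems come from a result on arbitrary homomorphisms of equivalence relations. A continuous group homomorphism $\phi:G\to H$ gives a map $\phi_*:X(G)\to X(H)$, which applies $\phi$ to every label.

\begin{theorem}[Superrigidity]\label{super}
Let $G,H$ be Polish groups, and let $\theta$ be a Baire measurable homomorphism from the restriction of $\E(G)$ to a comeager set into $\E(H)$. Then there are a continuous homomorphism $\phi:G\to H$ and a comeager set $C\subseteq X(G)$ such that, for $p,q\in C$,
$$\phi_*(p)\,\E(H)\,\phi_*(q)\Longrightarrow\theta(p)\,\E(H)\,\theta(q).$$
If $\dom(\theta(p))$ is constant on a comeager set, then $\phi$ can be taken to be trivial. Otherwise $\phi$ and $C$ can be chosen so that, for some continuous $w:C\to H$,
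$$\lambda(\theta(q),\theta(p))=w(q)\,\phi(\lambda(q,p))\,w(p)^{-1}$$
for all $\E(G)$-equivalent $p,q\in C$.
\end{theorem}

Here are some applications.

\begin{corollary}\label{applications}
Let $G,H$ be Polish groups.
\begin{enumerate}
\item If $G,H$ are Lie groups with finitely many components, for instance finite groups, then $\E(G)\sim_B\E(H)$ iff $G\cong H$.
\item If $G,H$ are separable real Banach spaces, then $\E(G)\le_B\E(H)$ iff $G$ is isomorphic to a closed linear subspace of $H$.
\item $G$ is compact iff $\E(G)\le_B\E(\prod_nU(n))$.
\item $G$ is a universal Polish group iff $\E(K)\le_B\E(G)$ for every Polish group $K$.
\item Every continuous homomorphism $G\to H$ is trivial iff every Borel homomorphism from $\E(G)$ to $\E(H)$, restricted to some comeager set, sends points with equal domains to equivalent points.
\end{enumerate}
\end{corollary}

The analogue of (2) for $E(G)$ was proved in~\cite[Theorem 1.10]{DZtsi} for targets containing no copy of $c_0$. Clause (4) may be compared with the theorem of Ding, Li and Peng~\cite{DLP} that a non-universal Polish group can induce a complete orbit equivalence relation.

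Borel reducibility is known to contain very complicated orders~\cite{AK}, so one could also try to code presentations of groups artificially into equivalence relations. The point of Theorem~\ref{rigid} is that a single natural formula suffices. The theorem does not decide unrestricted Borel reducibility between the relations $E(G)$ themselves.

Several ideas in the proof have earlier sources. The plan of untwisting a cocycle and then studying the kernel of the resulting homomorphism is that of~\cite{AK,thomas}. Quotients of Bernoulli shifts by diagonal actions of compact groups were studied in ergodic theory by Popa and Vaes~\cite{PV}. Countable sets of reals carrying additional structure occur as invariants in Hjorth, Kechris and Louveau~\cite{HKL}. Lemma~\ref{regular} is a form of Hjorth's orbit continuity lemma (see~\cite{hjorth} and~\cite[Lemma 2.5]{LP}). Our finite supports are those of the basic Cohen model; for related analyses of $=^+$, see Kanovei, Sabok and Zapletal~\cite{KSZ} and Shani~\cite{shani1}. The main new steps are Lemmas~\ref{small} and~\ref{factor}. They use the symmetry of the index set where earlier arguments needed an invariant measure, compactness, or a two-sided invariant metric.

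Section 2 collects the standard facts we use. In section 3 we define $\E(G)$ formally and give its basic properties. In section 4 we bring homomorphisms into a normal form. In section 5 we prove the results stated above. Section 6 explains why the relations $E(G)$ cannot replace $\E(G)$, and lists two questions.

\section{Preliminaries}

Let $E,F$ be equivalence relations on $X,Y$. A map $\theta:X\to Y$ is a \emph{homomorphism} if $xEx'$ implies $\theta(x)F\theta(x')$, and a \emph{reduction} if the converse holds too. For Polish $X,Y$, we write $E\le_BF$ if there is a Borel reduction, and $E\sim_BF$ if there are Borel reductions in both directions. A natural number $N$ is identified with $\{0,\dots,N-1\}$. The quantifier $\forall^*$ means ``for comeager many''.

We use the following facts from~\cite{kechris} freely. A Baire measurable map into a second countable space is continuous on a comeager set (8.38). Category quantifiers commute for sets with the Baire property (the Kuratowski--Ulam theorem, 8.41), and they preserve Borel sets (16.1). A Borel homomorphism between Polish groups is continuous (9.10). A Polish subspace of a metric space is $G_\delta$ (3.11). Note also that, given a countable group of homeomorphisms of a Polish space, every comeager set contains an invariant dense $G_\delta$ set.

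For a Polish group $G$, let $c(G)$ be the group of convergent sequences in $G$. It is a Polish group under the supremum metric of any compatible metric on $G$~\cite[Theorem 3.2]{DZ}.

Throughout, $G$ and $H$ are Polish groups. We fix a compatible right-invariant metric $d\le1$ on $H$, which need not be complete, and put $\|h\|=d(h,1_H)$. Then
$$d(h,k)=\|hk^{-1}\|,\qquad\|h^{-1}\|=\|h\|,\qquad\|hk\|\le\|h\|+\|k\|.$$
The metric $d(h,k)+d(h^{-1},k^{-1})$ is complete~\cite[Corollary 1.2.2]{BK}. In other words:

\begin{lemma}\label{cauchy}
A sequence $(k_m)$ in $H$ converges provided that $k_m^{-1}k_l\to1_H$ and $k_mk_l^{-1}\to1_H$ as $m,l\to\infty$.
\end{lemma}

Let $\Sigma\subseteq S_\infty$ be the countable group of permutations moving only finitely many points. For finite $S\subseteq\omega$, let $\Sigma_S$ be the pointwise stabilizer of $S$ in $\Sigma$.

\section{Equivalence relations on labelled sets}

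\begin{definition}
Let $Z$ be the dense $G_\delta$ set of injective sequences in $(2^\omega)^\omega$, and let $X(G)=Z\times G^\omega$. For $p=(z,x)\in X(G)$ we write
$$z_p=z,\qquad p(n)=(z(n),x(n)),\qquad\dom(p)=\{z(n):n\in\omega\},$$
and $p[z(n)]=x(n)$. The relation $\E(G)$ on $X(G)$ and the limit $\lambda(q,p)$ are defined as in the introduction. When the group is clear, we write $p\sim q$ for $p\,\E(G)\,q$. We write $p\approx q$ if $p\sim q$ and $\lambda(q,p)=1_G$.
\end{definition}

The map $\lambda$ is a cocycle: $\lambda(r,q)\lambda(q,p)=\lambda(r,p)$ whenever $p\sim q\sim r$.

Each $\sigma\in S_\infty$ and each $\delta\in G^\omega$ act on $X(G)$ by the homeomorphisms
$$\sigma(z,x)=(z\circ\sigma^{-1},x\circ\sigma^{-1}),\qquad\delta(z,x)=(z,\delta x).$$
The points $p$ and $\sigma p$ enumerate the same labelled set, so $p\approx\sigma p$. We have $\delta p\sim p$ iff $\delta\in c(G)$, and then $\lambda(\delta p,p)=\lim_n\delta(n)$. An element $g\in G$ is identified with the constant sequence, whose action commutes with that of $S_\infty$.

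The group $S_\infty$ acts on $c(G)$ by the isometric automorphisms $\gamma\mapsto\gamma\circ\sigma^{-1}$. This action is continuous, since a permutation fixing $N$ pointwise moves $\gamma$ by at most the diameter of $\{\gamma(n):n\ge N\}$. Hence $c(G)\rtimes S_\infty$ is a Polish group.

\begin{proposition}\label{basic}
$\E(G)$ is a ${\mathbf\Pi}^0_4$ equivalence relation induced by a free continuous action of $c(G)\rtimes S_\infty$, and $E(G)\le_B\E(G)$.
\end{proposition}

\begin{proof}
If $\dom(p)=\dom(q)$, then $q=\delta\sigma p$ for a unique pair $(\delta,\sigma)\in G^\omega\times S_\infty$, and $p\sim q$ iff $\delta\in c(G)$. This gives the action. For any fixed $z\in Z$, the map $x\mapsto(z,x)$ reduces $E(G)$ to $\E(G)$.

Equality of domains is ${\mathbf\Pi}^0_3$. Let $d_G$ be a complete compatible metric on $G$. Two points $(z,x)$ and $(z',x')$ with equal domains are equivalent iff for every $k$ there is $N$ such that, for all $i,j\ge N$ and all $i',j'$,
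$$z(i)=z'(i')\wedge z(j)=z'(j')\Longrightarrow d_G\big(x'(i')x(i)^{-1},x'(j')x(j)^{-1}\big)<2^{-k}.$$
The displayed condition is open, so $\E(G)$ is ${\mathbf\Pi}^0_4$.
\end{proof}

\begin{lemma}\label{embedding}
A continuous homomorphism $\phi:G\to H$ is a topological isomorphism onto a closed subgroup iff every $\delta\in G^\omega$ with $\phi\circ\delta\in c(H)$ belongs to $c(G)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose it holds. If $\phi(g)=1_H$, then $1_G,g,1_G,g,\dots$ converges, so $g=1_G$. If $\phi(g_n)\to h$, then $(g_n)$ converges to some $g$, and $\phi(g)=h$. So $\phi$ is injective, its range is closed, and its inverse is continuous.
\end{proof}

A \emph{box of length $N$} is a set
$$U=\{p\in X(G):\forall n<N\,(p(n)\in U_n)\},$$
where the \emph{factors} $U_n$ are nonempty open subsets of $2^\omega\times G$. A box is always given together with a length, which may be increased by adding trivial factors. The boxes form a base of nonempty open sets.

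Call $p$ \emph{rich} if $\{p(n):n\in\omega\}$ is dense in $2^\omega\times G$. The rich points form a dense $G_\delta$ set. Since $2^\omega\times G$ has no isolated points, a rich point has infinitely many terms in each nonempty open set.

\begin{lemma}\label{dense}
\begin{enumerate}
\item Let $p$ be rich, and let $q\in X(G)$ agree with $p$ on a finite set $S\subseteq\omega$. Then $\sigma_jp\to q$ for some sequence $(\sigma_j)$ in $\Sigma_S$.
\item A $\Sigma$-invariant Borel map from a $\Sigma$-invariant dense $G_\delta$ subset of $X(G)$ to a Polish space is constant on a comeager set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U\ni q$ be a box of length $N\supseteq S$. For $n\in N\setminus S$ choose distinct $k_n\ge N$ with $p(k_n)\in U_n$. The product of the transpositions $(n\ k_n)$ lies in $\Sigma_S$ and moves $p$ into $U$.

(2) The map is continuous on a $\Sigma$-invariant comeager set of rich points. By (1), every $\Sigma$-orbit in this set is dense.
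\end{proof}

\section{Generic homomorphisms}

\begin{definition}
A \emph{generic homomorphism} is a continuous map $\theta:C\to X(H)$, where $C\subseteq X(G)$ is a $\Sigma$-invariant dense $G_\delta$ set of rich points, such that $p\sim q$ implies $\theta(p)\sim\theta(q)$ for $p,q\in C$. To \emph{shrink} $C$ is to replace it by a $\Sigma$-invariant dense $G_\delta$ subset.
\end{definition}

Every $\theta$ as in Theorem~\ref{super} restricts to a generic homomorphism. Given a generic homomorphism, we write
$$\theta(p)(m)=(b_m(p),y_m(p)),\qquad B(p)=\dom(\theta(p)).$$
The maps $b_m:C\to2^\omega$ and $y_m:C\to H$ are continuous. For $p\sim q$ in $C$ we have $B(p)=B(q)$, and we put
$$h(q,p)=\lambda(\theta(q),\theta(p)),\qquad D(q,p)=\sup_{b\in B(p)}d(\theta(q)[b],\theta(p)[b]).$$
Both functions are Borel. The first is a cocycle, and the second is a pseudometric on each class.

Let $U$ be a box of length $N$. We say that $U$ is \emph{$\varepsilon$-stable} if $D(\sigma q,q)\le\varepsilon$ for all $q\in U\cap C$ and $\sigma\in\Sigma_N$. We say that $U$ \emph{fixes $m$} if $b_m(\sigma q)=b_m(q)$ for all such $q$ and $\sigma$. Both properties pass to smaller boxes of length at least $N$, and both persist when $C$ is shrunk. By Lemma~\ref{dense}(1) and continuity, if $U$ fixes $m$, then
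\begin{equation}\label{local}
b_m(q)=b_m(q')\quad\mbox{whenever $q,q'\in U\cap C$ agree on $N$.}
\end{equation}

\begin{lemma}\label{regular}
After shrinking $C$, the following holds: for all $p\in C$, $m\in\omega$ and $\varepsilon>0$, the point $p$ lies in an $\varepsilon$-stable box which fixes $m$.
\end{lemma}

\begin{proof}
It suffices to treat one $m$ and one rational $\varepsilon\in(0,1)$. For $p\sim q$ in $C$, let $\rho(q,p)=D(q,p)$ if $b_m(q)=b_m(p)$, and $\rho(q,p)=D(q,p)+1$ otherwise. This pseudometric is separable on each class. Indeed, for fixed $p$, right invariance of $d$ shows that
$$q\mapsto\Big(\big(\theta(q)[b_k(p)]\,y_k(p)^{-1}\big)_{k\in\omega},\ b_m(q)\Big)$$
is an isometry into $c(H)\times B(p)$, where the countable set $B(p)$ has the discrete metric.

Let $V_N$ be the pointwise stabilizer of $N$ in $S_\infty$, and put
$$A_N=\{p\in C:\forall^*\sigma\in V_N\,(\sigma p\in C\wedge\rho(\sigma p,p)<\varepsilon/2)\}.$$
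These sets are Borel and increase with $N$. We claim that their union $A$ is comeager.

By the Kuratowski--Ulam theorem, comeager many $p\in C$ satisfy $\forall^*\tau\in S_\infty\,(\tau p\in C)$. Fix such a $p$. The map $\tau\mapsto\tau p$, defined where $\tau p\in C$, is Borel with respect to the separable pseudometric $\rho$. So it is $\rho$-continuous on a comeager set $T\subseteq S_\infty$. For each $\tau\in T$ there is $N$ such that $\rho(\tau'p,\tau p)<\varepsilon/2$ for all $\tau'\in T\cap V_N\tau$, and hence $\tau p\in A_N$. Thus $\forall^*p\,\forall^*\tau\,(\tau p\in A)$. Exchanging the quantifiers, we find $\tau$ with $\tau^{-1}A$ comeager. This proves the claim.

Consequently there are countably many boxes $U^i$, of lengths $N_i$, such that their union is dense and $A_{N_i}$ is comeager in $U^i$. Shrink $C$ so that it is covered by these boxes and misses every $U^i\setminus A_{N_i}$.

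Let $q\in U^i\cap C$ and $\sigma\in\Sigma_{N_i}$. Both $q$ and $\sigma q$ lie in $A_{N_i}$. Hence, for comeager many $\tau\in V_{N_i}$, the point $\tau q=(\tau\sigma^{-1})\sigma q$ is at $\rho$-distance less than $\varepsilon/2$ from each of them. So $\rho(\sigma q,q)<\varepsilon<1$, which shows that $U^i$ is $\varepsilon$-stable and fixes $m$.
\end{proof}

Next we show that $B(p)$ does not depend on the labels of $p$. Put $Z_C=\{z_p:p\in C\}$.

\begin{definition}
A generic homomorphism is \emph{normal} if it satisfies the conclusion of Lemma~\ref{regular}, and each $b_m(p)$ is a continuous function of $z_p\in Z_C$ alone. We then also write $b_m(z_p)$ for $b_m(p)$.
\end{definition}

Normality persists when $C$ is shrunk.

\begin{lemma}\label{normal}
For every generic homomorphism $\theta$ there is a normal one $\theta'$, defined on a smaller set, such that $\theta'(p)$ and $\theta(p)$ always enumerate the same labelled set.
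\end{lemma}

\begin{proof}
Shrink $C$ as in Lemma~\ref{regular}. For $x,x'\in G^\omega$, let $x*_Nx'$ agree with $x$ on $N$ and with $x'$ elsewhere. For comeager many triples $(z,x,x')$, all the points $(z,x*_Nx')$ and $(z,x'*_Nx)$, $N\in\omega$, lie in $C$. These include $(z,x)$ and $(z,x')$.

Take such a triple and any $m$. The point $(z,x)$ lies in a box, of some length $N$, which fixes $m$. By \eqref{local}, and since $(z,x*_Nx')\sim(z,x')$,
$$b_m(z,x)=b_m(z,x*_Nx')\in B(z,x*_Nx')=B(z,x').$$
By symmetry, $B(z,x)=B(z,x')$.

By the Kuratowski--Ulam theorem, we can fix $x'$ such that, for comeager many $p=(z,x)$, we have $p,(z,x')\in C$ and $B(p)=B(z,x')$. For these $p$ define
$$\theta'(p)(m)=\big(b_m(z,x'),\ \theta(p)[b_m(z,x')]\big).$$
The first coordinate is a continuous function of $z$, and $\theta'$ is Borel. Shrink $C$ to make $\theta'$ defined and continuous on $C$, and apply Lemma~\ref{regular} to $\theta'$.
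\end{proof}

For normal $\theta$ we can improve \eqref{local}. If a box $U$ of length $N$ fixes $m$ and $(z,x)\in U\cap C$, then
\begin{equation}\label{zlocal}
b_m(z')=b_m(z)\quad\mbox{for every $z'\in Z_C$ which agrees with $z$ on $N$.}
\end{equation}
To see this, choose $\sigma_j\in\Sigma_N$ with $\sigma_j(z,x)\to(z',x)$, and use the continuity of $b_m$ on $Z_C$.

\section{Rigidity}

\subsection{The limit cocycle}

Call a generic homomorphism \emph{degenerate} if $B(p)$ is constant on a comeager set. In this subsection, $\theta:C\to X(H)$ is normal and not degenerate.

The following lemma bounds $h(q',q)$ for all nearby points $q\approx q'$, whatever permutation relates their enumerations.

\begin{lemma}\label{small}
Let $\varepsilon>0$. Every box contains a box $W$ such that $\|h(q',q)\|\le3\varepsilon$ for all $q,q'\in W\cap C$ with $q\approx q'$.
\end{lemma}

\begin{proof}
First, there are $m$ and a box $V$ such that $b_m$ is constant on no nonempty relatively open subset of $V\cap C$. Otherwise each $b_m$ is locally constant on a dense open subset of $C$. Then, after shrinking, all the sets $B(p)$ lie in one countable set $Q$. Lemma~\ref{dense}(2), applied to $p\mapsto B(p)\in2^Q$, would show that $\theta$ is degenerate.

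Making $V$ smaller, we may assume that it fixes $m$. Let $K$ be its length. Inside the given box choose an $\varepsilon$-stable box $U$, of length $N$. Choose $\pi\in\Sigma$ such that $(\pi r)(i)=r(N+i)$ for all $r\in X(G)$ and $i<K$, and put
$$\beta(r)=b_m(\pi r)\in B(r)\qquad(r\in C).$$
The map $\beta$ is continuous, and it is constant on no nonempty relatively open subset of $\pi^{-1}V\cap C$. By \eqref{zlocal}, on $\pi^{-1}V\cap C$ the value $\beta(r)$ depends only on the restriction of $z_r$ to $[N,N+K)$.

The sets $U$ and $\pi^{-1}V$ restrict disjoint sets of coordinates, so their intersection is a box. The sets $\{r\in C:\beta(r)=b_k(r)\}$, $k\in\omega$, are closed in $C$ and cover $C$. By the Baire category theorem, there are $k$ and a box $U'\subseteq U\cap\pi^{-1}V$ such that $\beta=b_k$ on $U'\cap C$. Since $y_k$ is continuous, we may make $U'$ so small that
\begin{equation}\label{osc}
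d\big(\theta(r)[\beta(r)],\theta(r')[\beta(r')]\big)\le\varepsilon\qquad(r,r'\in U'\cap C).
\end{equation}
We may assume that $U'$ has length $L\ge N+K$. Let $W\subseteq U$ be the box of length $N$ given by the first $N$ factors of $U'$.

Let $q\approx q'$ be points of $W\cap C$, and let $F\subseteq2^\omega$ be finite. We shall find $b\in B(q)\setminus F$ with
\begin{equation}\label{three}
d(\theta(q')[b],\theta(q)[b])\le3\varepsilon.
\end{equation}
This suffices. Indeed, \eqref{three} then holds for infinitely many $b\in B(q)$, while its left side converges to $\|h(q',q)\|$.

The set $\beta^{-1}(F)\cap U'$ is closed and nowhere dense in $U'\cap C$. So there is a box $U''\subseteq U'$, of length $L'\ge L$, such that $\beta(r)\notin F$ for all $r\in U''\cap C$. Choose distinct $a_0,\dots,a_{L'-1}\in\dom(q)$, none of them among the first $N$ terms of $z_q$ or of $z_{q'}$, such that
$$(a_n,q[a_n])\in U''_n\quad\mbox{and}\quad(a_n,q'[a_n])\in U''_n\qquad(n<L').$$
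This is possible. Since $q$ is rich, any point of $U_n''$ is the limit of pairs $(a,q[a])$ along a sequence of distinct $a\in\dom(q)$. Since $\lambda(q',q)=1_G$, the pairs $(a,q'[a])$ have the same limit.

Choose $\tau\in\Sigma$ such that $z_{\tau q}(n)=a_n$ for $n<L'$. Then $\tau q\in U''\cap C$, so $b=\beta(\tau q)$ lies in $B(q)\setminus F$. Next choose $\sigma,\sigma'\in\Sigma_N$ such that
$$z_{\sigma q}(n)=z_{\sigma'q'}(n)=a_n\qquad(N\le n<L).$$
As $q,q'\in W$, both $\sigma q$ and $\sigma'q'$ lie in $U'\cap C$. They list the same reals as $\tau q$ on $[N,N+K)$, so $\beta(\sigma q)=\beta(\sigma'q')=b$. By \eqref{osc} and the stability of $U$,
$$d(\theta(q')[b],\theta(q)[b])\le D(q',\sigma'q')+\varepsilon+D(\sigma q,q)\le3\varepsilon.$$
This is \eqref{three}.
\end{proof}

\begin{lemma}\label{coboundary}
After shrinking $C$, there is a continuous $w:C\to H$ such that $h(q',q)=w(q')w(q)^{-1}$ for all $q\approx q'$ in $C$.
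\end{lemma}

\begin{proof}
Using Lemma~\ref{small}, shrink $C$ so that:
\begin{enumerate}
\item[(a)] for each $\varepsilon>0$, every point of $C$ has a neighborhood $W$ such that $\|h(q',q)\|\le\varepsilon$ for all $q\approx q'$ in $W\cap C$;
\item[(b)] for each $\sigma\in\Sigma$, the map $q\mapsto h(\sigma q,q)$ is continuous on $C$.
\end{enumerate}
Fix $p_0\in C$, and define $w(q)=h(q,p_0)$ for $q$ in the dense set $\Sigma p_0$. On this set we have $d(w(q'),w(q))=\|h(q',q)\|$. By (a), $w$ has oscillation zero at every point of $C$. It therefore extends to a continuous map $w$ from $C$ to the metric completion of $(H,d)$.

Since $H$ is $G_\delta$ in its completion, $w^{-1}(H)$ is a $G_\delta$ set containing $\Sigma p_0$. Replace $C$ by the intersection of the $\Sigma$-translates of this set. The new $C$ still contains $\Sigma p_0$, so it is a dense $G_\delta$, and $w$ maps it continuously into $H$.

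For each $\sigma\in\Sigma$, the identity $h(\sigma q,q)=w(\sigma q)w(q)^{-1}$ holds on $\Sigma p_0$. By (b) it holds on $C$. Finally, let $q\approx q'$ in $C$, and choose $\sigma_j\in\Sigma$ with $\sigma_jq\to q'$. Since $\sigma_jq\approx q'$, (a) gives $h(q',\sigma_jq)\to1_H$. Hence
$$h(q',q)=h(q',\sigma_jq)\,w(\sigma_jq)\,w(q)^{-1}\to w(q')w(q)^{-1},$$
as required.
\end{proof}

\begin{theorem}\label{cocycle}
After shrinking $C$, there are a continuous map $w:C\to H$ and a continuous homomorphism $\phi:G\to H$ such that
$$h(q,p)=w(q)\phi(\lambda(q,p))w(p)^{-1}$$
for all $p\sim q$ in $C$.
\end{theorem}

\begin{proof}
Take $w$ from Lemma~\ref{coboundary}, and put $h'(q,p)=w(q)^{-1}h(q,p)w(p)$. This is a Borel cocycle, and $h'(q,p)=1_H$ when $p\approx q$. So $h'(q,p)$ depends only on the $\approx$-classes of $q$ and $p$.

For $g\in G$, the Borel map $p\mapsto h'(gp,p)$ on $C\cap g^{-1}C$ is therefore $\Sigma$-invariant. By Lemma~\ref{dense}(2), it takes a constant value $\phi(g)$ on a comeager set. Evaluating $h'(gkp,p)=h'(gkp,kp)h'(kp,p)$ at a generic $p$ gives $\phi(gk)=\phi(g)\phi(k)$. For open $O\subseteq H$,
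$$\phi(g)\in O\iff\forall^*p\,\big(p,gp\in C\wedge h'(gp,p)\in O\big).$$
Thus $\phi$ is Borel, and hence continuous.

By the Kuratowski--Ulam theorem, the set
$$C'=\{p\in C:\forall^*k\in G\,(kp\in C\wedge h'(kp,p)=\phi(k))\}$$
is comeager. Let $p\sim q$ be points of $C'$, and let $g=\lambda(q,p)$. Choose $k\in G$ such that $kq,kgp\in C$, $h'(kq,q)=\phi(k)$ and $h'(kgp,p)=\phi(kg)$. Since $kq\approx kgp$,
$$h'(q,p)=h'(q,kq)\,h'(kq,kgp)\,h'(kgp,p)=\phi(k)^{-1}\phi(kg)=\phi(g).$$
It remains to shrink $C$ to a subset of $C'$.
\end{proof}

\subsection{Supports and factorization}

Theorem~\ref{cocycle} concerns equivalent points only. We now show that $\phi$ also controls the effect of a divergent change of labels.

\begin{lemma}\label{factor}
Let $\theta:C\to X(H)$ be normal, and let $\phi:G\to H$ be a continuous homomorphism. Assume that one of the following holds:
\begin{enumerate}
\item[(A)] every $b_m$ is constant;
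\item[(B)] $h(q,p)=\phi(\lambda(q,p))$ for all $p\sim q$ in $C$.
\end{enumerate}
If $\delta\in G^\omega$ and $\phi\circ\delta\in c(H)$, then $\theta(\delta p)\sim\theta(p)$ for comeager many $p$.
\end{lemma}

\begin{proof}
Let $G'$ be the countable subgroup of $G$ generated by the terms of $\delta$. Shrink $C$ so that it is invariant under the countable group generated by $\Sigma$, $\delta$, and the eventually constant sequences in $G'$. We prove the conclusion for every $p\in C$.

Fix $p\in C$ and $\varepsilon>0$, and put $z=z_p$. Choose an $\varepsilon$-stable box $U\ni p$ whose length $N$ is so large that $\|\phi(\delta(N)^{-1}\delta(n))\|\le\varepsilon$ for all $n\ge N$. Define
$$\eta(n)=\left\{\begin{array}{ll}1_G,&n<N,\cr\delta(N)^{-1}\delta(n),&n\ge N.\end{array}\right.$$
The sequence $\eta\delta^{-1}$ is eventually constant with values in $G'$. So $\eta p\in U\cap C$ and $\eta p\sim\delta p$. The main part of the proof is the uniform estimate
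\begin{equation}\label{five}
d(y_m(\eta p),y_m(p))\le5\varepsilon\qquad\mbox{for all }m\in\omega.
\end{equation}

Fix $m$. Call a finite set $S$ with $N\subseteq S\subseteq\omega$ a \emph{support} if $b_m(z')=b_m(z)$ for all $z'\in Z_C$ which agree with $z$ on $S$ and are sufficiently close to $z$. Supports exist by \eqref{zlocal}.

\medskip
{\bf Claim 1.} Let $S$ be a support. If $q,q'\in U\cap C$ agree on $S$ and $z_q=z_{q'}=z$, then $d(y_m(q'),y_m(q))\le\varepsilon$.

{\it Proof of Claim 1.} Choose $\sigma_j\in\Sigma_S$ with $\sigma_jq\to q'$. Since $S$ is a support, $b_m(\sigma_jq)=b_m(q)$ for large $j$. For these $j$, the elements $y_m(\sigma_jq)$ and $y_m(q)$ are the labels of the same real in $\theta(\sigma_jq)$ and $\theta(q)$. So their distance is at most $D(\sigma_jq,q)\le\varepsilon$. Now let $j\to\infty$.
\hfill$\Box$

\medskip
{\bf Claim 2.} Assume (B), and let $S\supseteq N$ be a finite set which is not a support. Let $\gamma$ be a sequence in $G'$ which equals $1_G$ on $N$ and has a constant value $g$ outside $S$. If $q\in U\cap C$ and $z_q=z$, then
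$$d(y_m(\gamma q),y_m(q))\le2\varepsilon+\|\phi(g)\|.$$

{\it Proof of Claim 2.} Write $q=(z,x)$. There are $z_j\to z$ in $Z_C$ which agree with $z$ on $S$ and satisfy $b_m(z_j)\ne b_m(z)$. By Lemma~\ref{dense}(1), each $(z_j,x)$ is a limit of points of $\Sigma_Sq$. As $b_m$ is continuous on $Z_C$, we can choose $\sigma_j\in\Sigma_S$ such that $\sigma_jq\to q$ and the reals $c_j=b_m(\sigma_jq)$ differ from $b_m(z)$. These reals belong to $B(q)$ and converge to $b_m(z)$. Passing to a subsequence, we may assume that they are pairwise distinct. Therefore
\begin{equation}\label{infinity}
d(\theta(\gamma q)[c_j],\theta(q)[c_j])\to\|h(\gamma q,q)\|=\|\phi(g)\|.
\end{equation}

The actions of $\gamma$ and $\sigma_j$ commute, so $\sigma_j\gamma q\to\gamma q$. Let $r$ be either $q$ or $\gamma q$. Then $r\in U\cap C$, and $b_m(\sigma_jr)=c_j$ by normality. Hence
$$d(y_m(\sigma_jr),\theta(r)[c_j])\le D(\sigma_jr,r)\le\varepsilon,\qquad y_m(\sigma_jr)\to y_m(r).$$
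Combining this for both choices of $r$ with \eqref{infinity} proves the claim.
\hfill$\Box$

\medskip
To prove \eqref{five}, let $S$ be a support which is minimal under inclusion, and put $T=S\setminus N$.

{\it Case 1: $T=\emptyset$.} This is always the case under (A). The points $p$ and $\eta p$ agree on $S$, so Claim 1 gives the bound $\varepsilon$.

{\it Case 2: $T=\{n\}$.} Let $\gamma$ equal $1_G$ on $N$ and $\eta(n)$ elsewhere. The points $\eta p$ and $\gamma p$ agree on $S$, so $d(y_m(\eta p),y_m(\gamma p))\le\varepsilon$ by Claim 1. By minimality $N$ is not a support, so Claim 2 gives
$$d(y_m(\gamma p),y_m(p))\le2\varepsilon+\|\phi(\eta(n))\|\le3\varepsilon.$$
The total is at most $4\varepsilon$.

{\it Case 3: $|T|\ge2$.} Split $T$ into nonempty sets $T_0$ and $T_1$. Let $\eta_i$ equal $\eta$ on $T_i$ and $1_G$ elsewhere. By minimality, neither $N\cup T_0$ nor $N\cup T_1$ is a support. Claim 2, applied twice with $g=1_G$, gives
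$$d(y_m(\eta_1p),y_m(p))\le2\varepsilon,\qquad d(y_m(\eta_0\eta_1p),y_m(\eta_1p))\le2\varepsilon.$$
The points $\eta p$ and $\eta_0\eta_1p$ agree on $S$, so by Claim 1 the total is at most $5\varepsilon$.

This proves \eqref{five}. Now put $k_m=y_m(\delta p)y_m(p)^{-1}$. By normality, $\theta(p)$, $\theta(\delta p)$ and $\theta(\eta p)$ list the same reals in the same order. So we must show that $(k_m)$ converges. Write $k_m=u_mv_m$, where
$$u_m=y_m(\delta p)y_m(\eta p)^{-1},\qquad v_m=y_m(\eta p)y_m(p)^{-1}.$$
The sequence $(u_m)$ converges because $\delta p\sim\eta p$, and $\|v_m\|\le5\varepsilon$ by \eqref{five}. Hence
$$\limsup_{m,l\to\infty}\|k_m^{-1}k_l\|\le\limsup_{m,l\to\infty}\big(\|v_m\|+\|u_m^{-1}u_l\|+\|v_l\|\big)\le10\varepsilon.$$
Since $(k_m)$ does not depend on $\varepsilon$, we get $k_m^{-1}k_l\to1_H$.

The whole argument applies equally to the point $\delta p$ and the sequence $\delta^{-1}$, with the same set $C$. This replaces $k_m$ by $k_m^{-1}$, and so it gives $k_mk_l^{-1}\to1_H$. By Lemma~\ref{cauchy}, $(k_m)$ converges.
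\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{super}]
Restrict $\theta$ to a generic homomorphism. Re-enumerating the labelled sets $\theta(p)$ affects neither conclusion.

If $\theta$ is degenerate, use one fixed enumeration of the generic value of $B(p)$. After shrinking $C$ and applying Lemma~\ref{regular}, $\theta$ is normal and satisfies (A) of Lemma~\ref{factor}. Let $\phi$ be trivial.

If $\theta$ is not degenerate, make it normal by Lemma~\ref{normal}, and take $\phi$ and $w$ from Theorem~\ref{cocycle}. This gives the formula for $\lambda(\theta(q),\theta(p))$. For the remaining assertion we may replace $\theta(p)$ by the equivalent point $w(p)^{-1}\theta(p)$. The new map has the same functions $b_m$ and satisfies (B) of Lemma~\ref{factor}. After another application of Lemma~\ref{regular}, it is normal.

In both cases, let
$$L=\{\delta\in G^\omega:\phi\circ\delta\in c(H)\}.$$
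The map $\delta\mapsto(\delta,\phi\circ\delta)$ identifies $L$ with a closed $S_\infty$-invariant subgroup of $G^\omega\times c(H)$. So $\Gamma=L\rtimes S_\infty$ is a Polish group acting continuously on $X(G)$. Two points $p,q$ lie in the same $\Gamma$-orbit iff $\phi_*(p)\sim\phi_*(q)$.

By Lemma~\ref{factor}, for each $\gamma\in\Gamma$ we have $\theta(\gamma p)\sim\theta(p)$ for comeager many $p$. By the Kuratowski--Ulam theorem, the set
$$C^*=\{p\in C:\forall^*\gamma\in\Gamma\,(\gamma p\in C\wedge\theta(\gamma p)\sim\theta(p))\}$$
is comeager. Suppose that $p,q\in C^*$ and $q=\gamma_0p$ with $\gamma_0\in\Gamma$. Then for comeager many $\gamma\in\Gamma$,
$$\theta(q)\sim\theta(\gamma q)=\theta(\gamma\gamma_0p)\sim\theta(p).$$
So $C^*$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
(1)$\Rightarrow$(4). If $\phi$ is an isomorphism onto a closed subgroup, take $\vartheta(x)=\phi\circ x$.

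(4)$\Rightarrow$(2). We have $(z,x)\sim(z',x')$ iff there is $\sigma\in S_\infty$ such that $z'=z\circ\sigma$ and $x'\,E(G)\,(x\circ\sigma)$. By (4), the last condition is equivalent to $\vartheta(x')\,E(H)\,(\vartheta(x)\circ\sigma)$. So $(z,x)\mapsto(z,\vartheta(x))$ is a Borel reduction.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Apply Theorem~\ref{super} to the reduction $\theta$, obtaining $\phi$ and $C$. Let $\delta\in G^\omega$ with $\phi\circ\delta\in c(H)$, and choose $p\in C\cap\delta^{-1}C$. Then $\phi_*(\delta p)\sim\phi_*(p)$, and hence $\theta(\delta p)\sim\theta(p)$. Since $\theta$ is a reduction, $\delta p\sim p$, that is, $\delta\in c(G)$. By Lemma~\ref{embedding}, $\phi$ is a topological isomorphism onto a closed subgroup of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
If $\phi:G\to H$ is a topological isomorphism, then $\phi_*$ is the required homeomorphism.

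Conversely, let $\theta$ be a generic isomorphism from $\E(G)$ to $\E(H)$. Apply Theorem~\ref{super} to $\theta$ and $\theta^{-1}$, obtaining $\phi:G\to H$ and $\psi:H\to G$. By the preceding proof, both are isomorphisms onto closed subgroups. If one of the groups is trivial, so is the other. Otherwise $\phi$ and $\psi$ are nontrivial, so the cocycle formula holds for $\theta$ and for $\theta^{-1}$, say with the maps $w$ and $w'$.

Both $\theta$ and $\theta^{-1}$ preserve comeager sets, so we can compose the two formulas. On a $\Sigma$-invariant dense $G_\delta$ subset of $X(G)$ we get
$$\lambda(q,p)=v(q)\,\psi(\phi(\lambda(q,p)))\,v(p)^{-1}\qquad(p\sim q),$$
where $v(p)=w'(\theta(p))\psi(w(p))$. Taking $q=\sigma p$ shows that $v$ is $\Sigma$-invariant. By Lemma~\ref{dense}(2), it has a constant value $v_0$ on a comeager set. Taking $q=gp$ with $p$ generic now gives $g=v_0\psi(\phi(g))v_0^{-1}$ for every $g\in G$. Hence $\psi$ is onto, and so it is a topological isomorphism.
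\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{applications}]
(1) Suppose $\E(G)\sim_B\E(H)$. By Theorem~\ref{rigid}, each group embeds as a closed subgroup of the other, so they have the same dimension. Each of the two embeddings therefore maps identity component onto identity component, and induces an injection of the finite component groups. So the component groups have the same order, and the embeddings are onto. The converse is clear.

(2) A continuous additive map between real Banach spaces is linear, so this follows from Theorem~\ref{rigid}.

(3) By the Peter--Weyl theorem, the compact Polish groups are, up to isomorphism, the closed subgroups of $\prod_nU(n)$. Apply Theorem~\ref{rigid}.

(4) This is immediate from Theorem~\ref{rigid}, since a Polish group is universal when it contains every Polish group as a closed subgroup.

(5) If $\phi$ is trivial, then $\phi_*(p)\sim\phi_*(q)$ means that $\dom(p)=\dom(q)$. So Theorem~\ref{super} gives one direction. For the other, suppose that $\phi:G\to H$ is a continuous homomorphism and $\phi(g)\ne1_H$. Let $\delta=(1_G,g,1_G,g,\dots)$. Every comeager set contains a pair $p,\delta p$. These points have equal domains, and their images under $\phi_*$ are inequivalent.
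\end{proof}

\begin{remark}
The rigidity of $\E(G)$ cannot be explained by embeddings between the acting groups. If $G$ is non-archimedean, then $c(G)\rtimes S_\infty$ is non-archimedean and contains $S_\infty$. So all these acting groups embed in each other, although the relations $\E(\Z/n\Z)$, for $n$ prime, are pairwise Borel incomparable.
\end{remark}

\section{Further remarks}

If $G$ is nontrivial, then $\E(G)\not\le_BE(H)$ for every Polish group $H$. Indeed, such a reduction would give a reduction to $\E(H)$ with constant domain. By Theorem~\ref{super} and the proof of Theorem~\ref{rigid}, the trivial homomorphism would then embed $G$ in $H$. The next proposition explains why we had to leave the class of relations $E(H)$.

\begin{proposition}\label{nogo}
For every Polish group $G$ there is a torsion-free totally disconnected Polish group $H$ with $E(G)\le_BE(H)$.
\end{proposition}

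\begin{proof}
Let $F$ be a countable discrete free group, and let $\pi:F\to G$ be a homomorphism with dense range. Put $H=\{u\in F^\omega:\pi\circ u\in c(G)\}$. We regard $H$ as a closed subgroup of $F^\omega\times c(G)$ through $u\mapsto(u,\pi\circ u)$. It injects continuously into $F^\omega$, so it is torsion-free and totally disconnected.

For $x\in G^\omega$ choose $u_x\in F^\omega$, in a Borel way, such that $\pi(u_x(n))x(n)^{-1}\to1_G$. Then $xE(G)y$ iff $u_xu_y^{-1}\in H$. For $u\in F^\omega$ let
$$u^{(n)}=(u(0),\dots,u(n-1),u(n),u(n),u(n),\dots)\in H.$$
We have $u^{(n)}\to u$ in $F^\omega$, and if $u\in H$ then $\pi\circ u^{(n)}\to\pi\circ u$ uniformly. So $(u^{(n)})$ converges in $H$ iff $u\in H$. Since each map $u\mapsto u^{(n)}$ is a group homomorphism, $x\mapsto(u_x^{(n)})_{n\in\omega}$ reduces $E(G)$ to $E(H)$.
\end{proof}

It follows that enlarging the group does not help. Suppose that each Polish group $G$ is assigned a Polish group $K(G)$ containing it as a closed subgroup. Then for some torsion-free $H$,
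$$E(K(\Z/2\Z))\le_BE(H)\le_BE(K(H)).$$
So the relations $E(K(G))$ do not satisfy the Rigid Theorem.

Our proof uses the full symmetric group of the index set. We do not know whether a suitable notion of convergence on a fixed index set can play the same role.

\begin{question}
Is there a Borel filter on $\omega$ such that the Rigid Theorem holds for the relations obtained from $E(G)$ by taking limits along this filter?
\end{question}

The group $c(G)\rtimes S_\infty$ is never CLI, whereas $c(G)$ is CLI whenever $G$ is.

\begin{question}
Is there a variant of $\E(G)$ which satisfies the Rigid Theorem and is induced by a CLI group whenever $G$ is CLI?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} S. Adams, A. S. Kechris, Linear algebraic groups and countable Borel equivalence relations, J. Amer. Math. Soc. 13 (2000), 909--943.

\bibitem{BK} H. Becker, A. S. Kechris, The Descriptive Set Theory of Polish Group Actions, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

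\bibitem{CC} J. D. Clemens, S. Coskey, New jump operators on equivalence relations, arXiv:2008.06613.

\bibitem{DLP} L. Ding, R. Li, B. Peng, Complete orbit equivalence relation and non-universal Polish groups, arXiv:2601.13030.

\bibitem{DZ} L. Ding, Y. Zheng, On equivalence relations induced by Polish groups, arXiv preprint, 2022.

\bibitem{DZlca} L. Ding, Y. Zheng, On equivalence relations induced by locally compact abelian Polish groups, J. Symb. Log.

\bibitem{DZtsi} L. Ding, Y. Zheng, On equivalence relations induced by Polish groups admitting compatible two-sided invariant metrics, arXiv:2401.15556.

\bibitem{hjorth} G. Hjorth, Classification and Orbit Equivalence Relations, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{HKL} G. Hjorth, A. S. Kechris, A. Louveau, Borel equivalence relations induced by actions of the symmetric group, Ann. Pure Appl. Logic 92 (1998), 63--112.

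\bibitem{KSZ} V. Kanovei, M. Sabok, J. Zapletal, Canonical Ramsey Theory on Polish Spaces, Cambridge Tracts in Math. 202, Cambridge University Press, 2013.

\bibitem{kechris} A. S. Kechris, Classical Descriptive Set Theory, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{LP} M. Lupini, A. Panagiotopoulos, Games orbits play and obstructions to Borel reducibility, Groups Geom. Dyn. 12 (2018), 1461--1483.

\bibitem{PV} S. Popa, S. Vaes, Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups, Adv. Math. 217 (2008), 833--872.

\bibitem{shani1} A. Shani, Borel reducibility and symmetric models, arXiv:1810.06722.

\bibitem{shani2} A. Shani, Strong ergodicity around countable products of countable equivalence relations, arXiv:1910.08188.

\bibitem{solecki} S. Solecki, Actions of non-compact and non-locally compact Polish groups, J. Symb. Log. 65 (2000), 1881--1894.

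\bibitem{SWW} D. Sullivan, B. Weiss, J. D. M. Wright, Generic dynamics and monotone complete $C^*$-algebras, Trans. Amer. Math. Soc. 295 (1986), 795--809.

\bibitem{thomas} S. Thomas, Popa superrigidity and countable Borel equivalence relations, Ann. Pure Appl. Logic 158 (2009), 175--189.

\end{thebibliography}

\end{document}
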